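\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\STAR}{\textup{$(\star)$}}
\newenvironment{algo}[1]
  {\begin{quote}\textbf{Algorithm} #1\\[2pt]}
  {\end{quote}}

\title{The Width of a Rhythm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Demaine et al.\ that,
up to rotation, exactly one rhythm with $k$ onsets and timespan $n$ maximizes
the sum of the Euclidean distances between its onsets, and that three different
algorithms produce it. The proof follows a single integer, the \emph{width},
which measures how far a rhythm strays from a steady beat. Each algorithm
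outputs a rhythm of width less than $k$; for the Euclidean algorithm, the reason
is that $k$ minus the width is an invariant of the recursion. A rhythm of width
less than $k$ is determined by its most delayed onset, and one secant line for
each kind of interval shows that it is optimal. No modular inverses, cases on
$\gcd(n,k)$, exchange arguments or majorization are needed. We also shorten the
same authors' characterization of \emph{deep} rhythms.
\end{abstract}

\section{Introduction}

The white keys of a piano, the strokes of the Bemb\'e bell, and the leap years
of the Jewish calendar all pose the same puzzle. How should $k$ objects be
spread over $n$ equally spaced places on a circle? We might push the objects
as far apart as they will go. We might draw a regular $k$-gon and round its
corners to the available places. Or we might deal out long and short gaps by
repeated division, as Euclid would. In \emph{The Distance Geometry of Music},
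Demaine, Gomez-Martin, Meijer, Rappaport, Taslakian, Toussaint, Winograd, and
Wood~\cite{DGM} prove that all of these methods agree. In this paper we explain
the agreement by comparing a rhythm with a metronome that ticks $k$ times in
each cycle.

\paragraph{Even Rhythms.}
Maximally even sets were introduced by Clough and Douthett~\cite{CD}, following
work of Clough and Myerson~\cite{CM}. They described these sets both by their
intervals and by a rounding formula. Toussaint~\cite{Tou} linked an algorithm of
Bjorklund~\cite{Bjo} to Euclid's, and found its output throughout world music.
Theorem~4.1 of \cite{DGM}, which is Theorem~\ref{thm:main} below, brings these
descriptions together with the sum of chordal distances. The proof given there
has three main parts. Upper and lower estimates on every run of consecutive gaps
handle the recursive algorithm. Three number-theoretic lemmas and three cases on
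$\gcd(n,k)$ give uniqueness. An exchange argument gives optimality.

Parts of the theorem have other proofs. Douthett and Krantz~\cite{DK} show that
maximally even sets minimize convex energies. Bushaw, Cody, and
Leffler~\cite{BCL} prove this anew by majorization, quoting from \cite{CD} the
description of the maximally even sets. Amiot~\cite{Ami} derives the rounding
formula and uniqueness from an extremal property of a Fourier coefficient,
treating the coprime and non-coprime cases separately.

In Section~\ref{sec:even} we prove the whole theorem from the definitions. We
record how late each onset is against the metronome, and call the range of these
delays the \emph{width}. One identity for the width replaces the estimates for
the recursive algorithm. One choice of starting point replaces the number
theory. One linear upper bound replaces the exchanges.

The tools have a long history. Our delays are the error terms of Bresenham's
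line-drawing algorithm~\cite{Bre}, and confining them to a strip is how
Reveill\`es~\cite{Rev} defines a digital line. That the runs of a digital line
follow Euclid's algorithm is well known; see Harris and Reingold~\cite{HR}.
Starting a cyclic sequence at an extreme partial sum is the idea of the cycle
lemma of Dvoretzky and Motzkin~\cite{DM}, and a similar extremal choice is used
to show that balanced words are mechanical~\cite[Chapter~2]{Lot}. Grouping pairs
by the number of steps between them and then applying convexity goes back to
Fejes T\'oth~\cite{FT} on the continuous circle, and to Hubbard~\cite{Hub} and
Pokrovsky and Uimin~\cite{PU} on a lattice. The secant bound for integers with a
given mean is standard. Our contribution is to run the proof through the width,
and in particular to treat the recursion by identity~\eqref{eq:euclid}.

\paragraph{Deep Rhythms.}
A second theorem of \cite{DGM} extends a classification of deep scales due to
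Winograd~\cite{Win} and to Clough, Engebretsen, and Kochavi~\cite{CEK}. In
Section~\ref{sec:deep} we keep the opening step of its proof and replace three
of its four cases by a single count. That section is independent of
Section~\ref{sec:even}.

\section{Definitions and Notation}

We write $[a,b]$ for the set of integers from $a$ to $b$. Mark $n$ equally
spaced \emph{pulses} $0,1,\dots,n-1$ clockwise on a circle of circumference $n$,
and identify them with $\Z_n$. A \emph{rhythm} of \emph{timespan} $n$ is a set
$R$ of $k\geq1$ pulses, called its \emph{onsets}. A \emph{rotation} of $R$ is a
translate of $R$ in $\Z_n$. The \emph{evenness} of $R$ is the sum of the lengths
of the $\binom k2$ chords that join its onsets.

It is convenient to let the rhythm play forever. List the integers whose
residues modulo $n$ lie in $R$ as
\[
  \cdots<r_{-1}<r_0<r_1<\cdots,\qquad\text{so that}\quad r_{i+k}=r_i+n .
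\]
For $\ell\in[1,k]$, the \emph{clockwise distance} from $r_i$ to $r_{i+\ell}$ is
$r_{i+\ell}-r_i$; thus a full turn counts as $n$. The $k$ \emph{gaps}
$r_{i+1}-r_i$ form the \emph{clockwise distance sequence}. Any sequence of $k$
positive integers with sum $n$ describes a rhythm in this way, up to rotation.

The metronome ticks at the times $in/k$. Measured in units of $1/k$, the
\emph{delay} of onset $i$ is
\[
  e_i=kr_i-ni .
\]
The delays are periodic: $e_{i+k}=e_i$. The \emph{width} of $R$ is
\[
  w(R)=\max_i e_i-\min_i e_i ,
\]
and $R$ is \emph{narrow} if $w(R)<k$. Rotating $R$, or choosing a different
onset to be $r_0$, adds the same constant to the delay of every onset. Neither
operation changes the width.

\section{Even Rhythms}
\label{sec:even}

We begin by recalling the three algorithms and the theorem that relates them.

\subsection{Characterization}

Each algorithm takes integers $n\geq k\geq1$. The first two come from
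\cite{CD}, and we state all three in the form used in \cite{DGM}.

\begin{algo}{\textsc{Clough-Douthett}$(n,k)$}
Output the onsets $\floor{in/k}$ for $i\in[0,k-1]$.
\end{algo}

\begin{algo}{\textsc{Snap}$(n,k)$}
Take any $k$ equally spaced points on the circle, none of them a pulse. Move
each one clockwise to the next pulse, and output the pulses reached.
\end{algo}

\begin{algo}{\textsc{Euclidean}$(n,k)$}
Write $n=qk+a$ with $0\leq a<k$. If $a=0$, output $k$ gaps equal to $q$.
Otherwise compute $(x_1,\dots,x_a)=\textsc{Euclidean}(k,a)$, and output the
clockwise distance sequence
\[
  (\underbrace{q,\dots,q}_{x_1-1},q+1;\ \dots;\
   \underbrace{q,\dots,q}_{x_a-1},q+1).
\]
\end{algo}

We call the $a$ groups in this sequence \emph{blocks}. For example,
$\textsc{Euclidean}(5,3)=(2,1,2)$, and so
$\textsc{Euclidean}(13,5)=(2,3;\,3;\,2,3)$.

\begin{theorem}[{\cite[Theorem~4.1]{DGM}}]
\label{thm:main}
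For a rhythm $R$ with $k$ onsets and timespan $n$, where $n\geq k\geq2$, the
following conditions are equivalent:
\begin{enumerate}
\item[\textup{(A)}] no rhythm with $k$ onsets and timespan $n$ has greater
  evenness than $R$;
\item[\textup{(B)}] $R$ is a rotation of the output of
  \textsc{Clough-Douthett}$(n,k)$;
\item[\textup{(C)}] $R$ is a rotation of the output of \textsc{Snap}$(n,k)$;
\item[\textup{(D)}] $R$ is a rotation of the output of \textsc{Euclidean}$(n,k)$;
\item[\STAR] $r_{i+\ell}-r_i\in\{\floor{\ell n/k},\ceil{\ell n/k}\}$ for all
  $i\in[0,k-1]$ and $\ell\in[1,k]$.
\end{enumerate}
Up to rotation, exactly one rhythm satisfies them.
\end{theorem}

We first translate \STAR\ into a statement about the width.

\begin{proof}[Proof \STAR\ $\Leftrightarrow$ narrow]
An integer equals $\floor t$ or $\ceil t$ exactly when it differs from $t$ by
less than $1$. Because
\begin{equation}
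\label{eq:delay}
  e_{i+\ell}-e_i=k\Bigl(r_{i+\ell}-r_i-\frac{\ell n}{k}\Bigr),
\end{equation}
property \STAR\ says that every two delays differ by less than $k$.
\end{proof}

Section~\ref{sec:algorithms} shows that each algorithm outputs a narrow rhythm,
and Section~\ref{sec:unique} shows that there is only one such rhythm.
Section~\ref{sec:max} then deals with (A).

\subsection{Properties of the Algorithms}
\label{sec:algorithms}

\begin{proof}[Proof \textup{(B)} or \textup{(C)} $\Rightarrow$ narrow]
The first two algorithms give $r_i=\floor{in/k}$ and $r_i=\ceil{x+in/k}$
respectively, where $x$ is one of the points chosen by \textsc{Snap}. Both
sequences satisfy $r_{i+k}=r_i+n$, and both increase strictly because
$n/k\geq1$, so they describe rhythms with $k$ onsets. Their delays satisfy
$-k<e_i\leq0$ and $kx\leq e_i<kx+k$ respectively.
\end{proof}

\begin{proof}[Proof \textup{(D)} $\Rightarrow$ narrow]
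We use induction on $k\geq1$. If $a=0$, all gaps are equal and the width is $0$.
Otherwise, by induction, $X=(x_1,\dots,x_a)$ is a narrow rhythm with $a$ onsets
and timespan $k$. Hence the output $R$ has $k$ gaps, whose sum is $qk+a=n$.
Start both rhythms at $0$, and let $e'_j$ denote the delays of $X$.

In $R$, a gap $q$ changes the delay by $kq-n=-a$, and a gap $q+1$ changes it by
$k-a$. So block $j$ changes the delay by $k-ax_j$. In $X$, the gap $x_j$ changes
the delay by the opposite amount, $ax_j-k$. Thus block $j$ starts at delay
$-e'_{j-1}$ and ends at delay $-e'_j$. Within the block, the delay descends to
$-e'_j-(k-a)$ and then rises by $k-a$ at the final gap. Taking extremes over all
blocks, we get
\[
  \max e=-\min e'\qquad\text{and}\qquad \min e=-\max e'-(k-a).
\]
Therefore
\begin{equation}
\label{eq:euclid}
  k-w(R)=a-w(X),
\end{equation}
and the right side is positive because $X$ is narrow.
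\end{proof}

In our example, $X=(2,1,2)$ has delays $0,1,-1$ and width $2$. The rhythm
$R=(2,3;\,3;\,2,3)$ has delays $\mathbf{0},-3,\mathbf{-1},\mathbf{1},-2$ and
width $4$, where bold type marks the start of a block. Both sides of
\eqref{eq:euclid} equal $1$. In general, following \eqref{eq:euclid} to the
bottom of the recursion shows that this invariant is $\gcd(n,k)$.

\subsection{Uniqueness}
\label{sec:unique}

\begin{proof}[Proof narrow $\Rightarrow$ \textup{(B)}]
Let $r_0$ be an onset of greatest delay, and rotate so that $r_0=0$. Then
$e_0=0$, so $-k<e_i\leq0$ for every $i$. In other words,
$in/k-1<r_i\leq in/k$, and hence $r_i=\floor{in/k}$.
\end{proof}

So the narrow rhythms form a single class under rotation, and this class
contains the output of each algorithm. Hence (B), (C), (D), and \STAR\ are
equivalent, and exactly one rhythm satisfies them up to rotation.

\subsection{Rhythms with Maximum Evenness}
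\label{sec:max}

\begin{proof}[Proof \textup{(A)} $\Leftrightarrow$ \STAR]
A clockwise arc of length $d$ has a chord of length
$f(d)=\frac n\pi\sin\frac{\pi d}{n}$, and $f$ is strictly concave on the whole
range $0\leq d\leq n$. Counting each chord from both ends, twice the evenness of
$R$ is
\[
  \sum_{\ell=1}^{k-1}\ \sum_{i=0}^{k-1}f(r_{i+\ell}-r_i).
\]
Fix $\ell\in[1,k-1]$, and put $t=\ell n/k$ and $m=\floor t$. The $k$ integers
$d_i=r_{i+\ell}-r_i$ have mean $t$, by \eqref{eq:delay} and the periodicity of
the delays. Let $L$ be the affine function that agrees with $f$ at $m$ and
$m+1$. By strict concavity, $f<L$ at every other integer in $[0,n]$. Thus
\[
  \sum_{i=0}^{k-1}f(d_i)\ \leq\ \sum_{i=0}^{k-1}L(d_i)\ =\ kL(t),
\]
and the right side does not depend on $R$. Equality holds exactly when every
$d_i$ is $m$ or $m+1$. This is the same as every $d_i$ being $\floor t$ or
$\ceil t$, because if $t=m$ the mean rules out $m+1$.

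Summing over $\ell$ gives an upper bound on evenness that is attained exactly by
the rhythms satisfying \STAR. (The case $\ell=k$ of \STAR\ always holds.) Such
rhythms exist by Section~\ref{sec:algorithms}, so they are precisely the rhythms
of maximum evenness.
\end{proof}

Theorem~\ref{thm:main} is now proved. The same proof applies when the chord
length is replaced by any strictly concave function $f$ with $f(d)=f(n-d)$.

\section{Deep Rhythms}
\label{sec:deep}

For $d\in[0,n-1]$, let $|d|=\min\{d,n-d\}$. The \emph{distance} between onsets
$x$ and $y$ is $|(y-x)\bmod n|$, and the \emph{multiplicity} of a distance is
the number of unordered pairs of onsets that realize it. A rhythm with $k$
onsets is \emph{Erd\H{o}s-deep} if it has $k-1$ distinct distances, with
multiplicities $1,2,\dots,k-1$. A \emph{scaling} multiplies the onsets and the
timespan by the same positive integer. Let $D_{k,n,m}$ be the rhythm
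$\{0,m,\dots,(k-1)m\}$ in $\Z_n$, and let $F$ be the rhythm $\{0,1,2,4\}$ in
$\Z_6$.

\begin{theorem}[{\cite[Theorem~5.3]{DGM}}]
The Erd\H{o}s-deep rhythms with at least two onsets are exactly the rotations of
scalings of $F$ and of the rhythms $D_{k,n,m}$ with $2\leq k\leq\floor{n/2}+1$,
$1\leq m\leq\floor{n/2}$, and $\gcd(m,n)=1$.
\end{theorem}

\begin{proof}
In $F$, the distances $3,1,2$ occur $1,2,3$ times. In $D_{k,n,m}$, for each
$p\in[1,k-1]$, the $k-p$ pairs of terms that are $p$ places apart have
difference $pm$. These differences are nonzero and distinct up to sign, because
$m$ is invertible and $p\leq n/2$. Rotation and scaling preserve multiplicities,
so all the listed rhythms are Erd\H{o}s-deep.

Conversely, let $R\subseteq\Z_n$ be Erd\H{o}s-deep with $k\geq2$ onsets, and let
$m\leq n/2$ be the distance of multiplicity $k-1$. If $R$ is a rotation of
$D_{k,n,m}$, then it is a rotation of a scaling of $D_{k,n/g,m/g}$, where
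$g=\gcd(m,n)$. Its $k-1$ distances are multiples of $g$, so $k-1\leq n/(2g)$ and
$R$ is on the list.

Suppose that $R$ is not a rotation of $D_{k,n,m}$. Then $k\geq3$. At most
$k/2<k-1$ pairs of onsets are antipodal, so $m\neq n/2$, and the subgroup $H$
generated by $m$ has at least three elements. Exactly one onset $x$ has
$x+m\notin R$. Hence exactly one coset of $H$ is partly filled by $R$, and it
meets $R$ in a progression $P$ with difference $m$. The set $U=R\setminus P$ is
a union of whole cosets, and it is nonempty by our supposition.

Take any $p\in P$ and $u\in U$, and consider the coset $K=p-u+H\neq H$. For each
coset $Y$ of $H$, at least one of $Y$ and $Y+K$ is empty of onsets or full of
them. So for $d\in K$, the number of $x\in R$ with $x+d\in R$ is
\[
  \sum_{Y}\min\bigl\{\#(R\cap Y),\ \#(R\cap(Y+K))\bigr\},
\]
which is positive and independent of $d$. For $d\neq n/2$, this number is the
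multiplicity of $|d|$. Because $R$ is Erd\H{o}s-deep, all
$d\in K\setminus\{n/2\}$ have the same value of $|d|$, so there are at most two
of them. It follows that $H$ has exactly three elements and that $K=n/2+H$.

As $u$ was arbitrary, $U$ is the single coset $p+n/2+H$. Thus $R$ lies in a
regular hexagon and consists of three alternate vertices together with $P$. A
regular hexagon has only three distances, so $k\leq4$ and $P$ is one vertex.
Hence $R$ is a rotation of a scaling of $F$.
\end{proof}

\end{document}
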